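# Sharp $L^p$ Hardy–Leray inequalities for divergence-free fields

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $n\ge2$, $1<p<\infty$ and $\gamma\in\mathbb R$. Put
$$a=\gamma-1+\frac np,\qquad d=n-1,\qquad \beta=d-a,$$
and assume $a\ne0$. Call $u\in C_0^\infty(\mathbb R^n;\mathbb R^n)$ *admissible* if $\operatorname{div}u=0$, with $u(0)=0$ when $a<0$. No symmetry is assumed. Let $K(p,a)$ be the largest constant such that all admissible fields satisfy
$$K(p,a)\int_{\mathbb R^n}|x|^{p(\gamma-1)}|u|^p\,dx\le\int_{\mathbb R^n}|x|^{p\gamma}|\nabla u|^p\,dx. \tag{1}$$
Here $|\nabla u|$ is the Frobenius norm. Without the divergence constraint, the sharp constant is $|a|^p$.

### Previous results

For $p=2$,
$$K(2,a)=\Lambda:=a^2+\lambda,\qquad \lambda=\min\Big\{d,\frac{2a^2}{d+\beta^2}\Big\}. \tag{2}$$
Costin and Maz'ya [1] found this constant, assuming axisymmetry when $n\ge3$. Hamamoto [2, 3] removed that assumption and gave the form (2).

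For $p\ne2$, Hamamoto [4] lists the computation of the best constant as open in 2026. I know of no exact value when $n\ge3$.

The planar case is a problem of Maz'ya [5, §3.11]. There Das [6] and Shaimerdenov–Yessirkegenov [7] proved that $K=(1+a^2)^{p/2}$ on explicit exterior rays of $a$. Near $a=0$ they obtained the asymptotics $K\sim2^{p/2}|a|^p$, but not the exact constant.

### New results

The two branches of (2) correspond to
$$I_P=\{a:(n-1)|a-n|>\sqrt{n+1}\,|a|\},\qquad I_T=\{a:(n-1)|a-n|<\sqrt{n+1}\,|a|\}.$$
These sets cover $\mathbb R$ except for at most two points. Note that $0,-1\in I_P$ and that $\beta\neq0$ on $I_P$.

For $v:S=S^{n-1}\to\mathbb R^n$ put
$$R(v)=\int_S\big(a^2|v|^2+|\nabla v|^2\big)^{p/2}\Big/\int_S|v|^p,$$
where the spherical gradient acts on Cartesian components. We use $R$ to define two kinds of one-dimensional first eigenvalue.

**Poloidal fields** have the form $v=f(\theta)\sigma+g(\theta)e_\theta$, where $\theta$ is the polar angle of $\sigma\in S$ and $\beta f=-g'-(n-2)g\cot\theta$. The infimum of $R$ over such $C^1$ fields is
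$$P(p,a)=\inf_g\frac{\int_0^\pi\big[a^2(f^2+g^2)+(f'-g)^2+(g'+f)^2+(n-2)(f+g\cot\theta)^2\big]^{p/2}\sin^{n-2}\theta\,d\theta}{\int_0^\pi(f^2+g^2)^{p/2}\sin^{n-2}\theta\,d\theta}.$$

**Swirls of even rank $k\le n$** have the form $v=g(\theta)J_k\sigma/|J_k\sigma|$. Here $J_k$ is the standard complex structure on $\mathbb R^k$, extended by zero, and $\sin\theta=|J_k\sigma|$. The infimum of $R$ over such $C^1$ fields is $T_n=(a^2+n-1)^{p/2}$ if $k=n$. For $k<n$ it is
$$T_k(p,a)=\inf_g\frac{\int_0^{\pi/2}\big[g'^2+\big(a^2+\frac{k-1}{\sin^2\theta}\big)g^2\big]^{p/2}\sin^{k-1}\theta\cos^{n-k-1}\theta\,d\theta}{\int_0^{\pi/2}|g|^p\sin^{k-1}\theta\cos^{n-k-1}\theta\,d\theta}.$$

**Theorem 1.** *For every $n\ge2$ there is an open set $\mathcal U\subset(1,\infty)\times(I_P\cup I_T)$, containing both $(1,\infty)\times\{0\}$ and $\{2\}\times(I_P\cup I_T)$, such that for $(p,a)\in\mathcal U$ with $a\neq0$,*
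$$K(p,a)=\begin{cases}P(p,a),&a\in I_P,\\ T_2(p,a),&a\in I_T,\ p\ge2,\\ T_{2\lfloor n/2\rfloor}(p,a),&a\in I_T,\ p\le2.\end{cases}$$
*In particular, if $n$ is even and $a\in I_T$, there is $p_0<2$ such that*
$$K(p,a)=(a^2+n-1)^{p/2}\qquad\text{for }p_0<p\le2.$$

Thus the sharp constant is identified exactly in two regimes:

- for every $p\in(1,\infty)$, when the weight is near critical;
- for all but at most two values of $a$, when $p$ is near $2$.

For the unweighted inequality, this covers $p$ near $2$ and $p$ near $n$. For $n\ge4$ and $a\in I_T$, the optimal profile jumps at $p=2$ from a swirl of maximal rank (the Hopf field, if $n$ is even) to a planar swirl.

The next result treats the energy that occurs in $L^p$ estimates for viscous flow. Its constants and parameter ranges are explicit for every $p$.

**Theorem 2.** *Let $n\ge3$. Suppose that $p\ge2$ and $n+p-3\le a\le n+p+1$, or that $1<p\le2$ and $n-\frac34\le a\le n+\frac{11}4$. Then every admissible $u$ satisfies*
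$$\int_{\{u\ne0\}}|x|^{p(\gamma-1)+2}|u|^{p-2}|\nabla u|^2\ge\Lambda_p\int|x|^{p(\gamma-1)}|u|^p,\qquad \Lambda_p=a^2+1+(n-2)\min\{1,\tfrac2p\}.$$
*The constant is sharp if $p\ge2$ or $n$ is even. For $p\ge2$, Hölder's inequality then gives $K(p,a)\ge\Lambda_p^{p/2}$.*

**Proposition 3.** *For all $n\ge2$, $1<p<\infty$ and $a\ne0$, we have $K(p,a)>|a|^p$.*

The size of $\mathcal U$ is not made explicit, and the exact value of $K$ outside $\mathcal U$ is not determined here.

The logarithmic substitution below is that of [1]. The proof of Theorem 1 combines the classical method of calibrations with a Lyapunov–Schmidt reduction and a compactness argument in the style of Bianchi–Egnell [8]. Calibrations and convexity remainders are also used in the plane in [6, 7]. Theorem 2 uses a weighted form of the Bochner-type identity behind the minimality of Hopf fields among solenoidal unit fields [9].

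## 2. Reduction to the sphere

The measure on $S$ is normalized. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\|\cdot\|_{k,r}$ for the $W^{k,r}$ norm and $r'$ for the conjugate exponent. The operator $\Delta^{-1}$ is zero on constants. We use the standard $W^{k,r}$ estimates, $1<r<\infty$, for elliptic and pseudodifferential operators on $S$.

Write $u=|x|^{-a}v(t,\sigma)$ with $t=\log|x|$ and $\sigma=x/|x|$. Split $v=f\sigma+w$ with $w$ tangent. Put
$$L(v,\xi)=(\xi-av,\nabla v),\qquad Lv=L(v,0).$$
Up to a common factor, the integrals in (1) are $\int\|v\|_p^p\,dt$ and $\int\|L(v,v_t)\|_p^p\,dt$.

Since $u$ is divergence-free and has zero flux through spheres, each pair $(v,v_t)$ belongs to
$$\mathcal X=\Big\{(v,\xi):\ \sigma\cdot\xi+\beta f+\operatorname{div}w=0,\ \ \int f=0\Big\}.$$
Let $X=\{v:(v,0)\in\mathcal X\}$. Given a number $\mu$ and a $p$-homogeneous $C^1$ functional $W$ on $C(S;\mathbb R^n)$, define
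$$D(v,\xi)=\|L(v,\xi)\|_p^p-\mu\|v\|_p^p+\langle W'(v),\xi\rangle.$$

**Lemma 4.** *(i) $K\le R(v)$ for every nonzero $v\in X\cap C^1$. (ii) If $D\ge0$ on all smooth pairs in $\mathcal X$, then $K\ge\mu$.*

*Proof.* (i) Convolution over the rotation group reduces us to smooth $v$. For $\chi\in C_0^\infty(\mathbb R)$, the field $\chi(t)v-\chi'(t)\nabla\Delta^{-1}f$ defines an admissible $u$. Replace $\chi(t)$ by $\chi(t/T)$ and let $T\to\infty$.

(ii) Assume the right side of (1) is finite. If $a<0$ and $u$ vanishes at $0$ to exact order $j\ge1$, finiteness forces $a+j>0$. So in all cases $v$ and its first derivatives decay exponentially as $t\to-\infty$. Integrate $D(v,v_t)\ge0$ in $t$. The last term is $\frac d{dt}W(v)$ and contributes zero. ∎

Let $\mathcal B(z,y)=|z+y|^p-|z|^p-p|z|^{p-2}z\cdot y$. We shall use the identity
$$D(v+h,\xi)=D(v,0)+D'_v(h,\xi)+\int\mathcal B(Lv,L(h,\xi))-\mu\int\mathcal B(v,h)+\langle W'(v+h)-W'(v),\xi\rangle, \tag{3}$$
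where
$$D'_v(h,\xi)=p\langle|Lv|^{p-2}Lv,L(h,\xi)\rangle-p\mu\langle|v|^{p-2}v,h\rangle+\langle W'(v),\xi\rangle.$$

### Symmetry

The group $\Gamma=O(n)\times\{\pm1\}$ acts by $v\mapsto\pm Ov(O^{-1}\cdot)$ and preserves $\mathcal X$. Let $G$ be a closed subgroup. By *averaging* over $G$, a $G$-invariant linear functional is determined by its values on $G$-invariant fields.

**(A)** An $O(n-1)$-invariant field has the form $f(\theta)\sigma+g(\theta)e_\theta$. An invariant tangent field $F$ equals $\nabla\Delta^{-1}\operatorname{div}F$. Indeed, the difference is divergence-free, so it equals $c(\sin\theta)^{2-n}e_\theta$. Its divergence has point masses at the poles unless $c=0$.

Hence the invariant elements of $X$ are poloidal and have the form
$$Mf:=f\sigma-\beta\nabla\Delta^{-1}f.$$
Also $Mf\in X$ for every $f$ of mean zero. In particular, for $e\in\mathbb R^n$,
$$v_e:=M(e\cdot\sigma)=d^{-1}\big(\beta e+a(e\cdot\sigma)\sigma\big)\in X.$$

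The field $Lv$ splits orthogonally into $Z_1=\nabla f-w$ and $Z_2=(-av,\nabla^Sw+fI)$, where $\nabla^S$ is the covariant derivative. Thus
$$LMf=(\nabla f,0)+A_0f,\qquad A_0\text{ pseudodifferential of order }0. \tag{4}$$

**(B)** A field invariant under the stabilizer of $J_k\sigma$ is a swirl of rank $k$, and so lies in $X$. To see this, write $\sigma=(\sigma',\sigma'')\in\mathbb R^k\times\mathbb R^{n-k}$. Invariance under $U(k/2)\times O(n-k)$ makes $v(\sigma)$ a combination of $\sigma'$, $\sigma''$ and $J_k\sigma$, with coefficients depending only on $\theta$. Minus a complex conjugation fixing $\sigma$ also belongs to the stabilizer, and eliminates the first two coefficients.

### A correction lemma

Let $E$ be a finite-dimensional $\Gamma$-invariant space of smooth fields, with orthogonal projection $\Pi$. Let $\omega_0\in E$ be a unit vector with stabilizer $G$. Assume that the $G$-invariant elements of $E$ are the multiples of $\omega_0$. Put
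$$\mathcal N=\{v:\|\Pi v\|_2=1,\ \|v\|_p<2\|\Pi v\|_p\}.$$

**Lemma 5.** *Let $p'\le r<\infty$, and let $v_*\in\mathcal N$ be $G$-invariant with $\Pi v_*=\omega_0$. Suppose that*
$$\mathfrak l(h,\xi)=\langle F,L(h,\xi)\rangle+\langle F_0,h\rangle+\langle F_1,\xi\rangle$$
*is $G$-invariant and vanishes on $X\times\{0\}$, and that $\|F\|_{2,r}+\|F_0\|_{1,r}+\|F_1\|_{2,r}\le\delta$. Then there is a $\Gamma$-invariant, $p$-homogeneous $\Psi\in C^1(L^p)$ such that $\mathfrak l(h,\xi)+\langle\Psi'(v_*),\xi\rangle=0$ on $\mathcal X$, and*
$$\|\Psi'(v)\|_{p'}\le C\delta\|v\|_p^{p-1}\ \ (v\in L^p),\qquad \|\Psi'(v)-\Psi'(\tilde v)\|_r\le C\delta\|v-\tilde v\|_{r'}\ \ (v,\tilde v\in\mathcal N). \tag{5}$$

*Proof.* If $(h,\xi)\in\mathcal X$, then $\int\sigma\cdot\xi=0$ and $h+\nabla\Delta^{-1}(\sigma\cdot\xi)\in X$. Hence
$$\mathfrak l(h,\xi)=\mathfrak l\big(-\nabla\Delta^{-1}(\sigma\cdot\xi),\xi\big)=:\langle\eta,\xi\rangle,$$
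where $\eta$ is $G$-invariant and $\|\eta\|_{2,r}\le C\delta$. Put $\tilde\eta=-\eta+\frac{p-1}p\langle\eta,v_*\rangle\omega_0$.

The map $b(g\omega_0)=g\tilde\eta$, $g\in\Gamma$, is well defined on the orbit of $\omega_0$. Since $\tilde\eta\in W^{2,r}$, it is $C^2$ into $L^r$, with norm at most $C\delta$. Extend it equivariantly to the unit sphere of $E$, using the nearest-point projection onto the orbit and an invariant cutoff. Then extend it homogeneously of degree $p-1$.

Take a smooth $\chi$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$, and set
$$\Psi(v)=\chi\big(\|\Pi v\|_p/\|v\|_p\big)\,\langle b(\Pi v),v\rangle.$$
Differentiation gives the first bound in (5). The second follows because, on $\mathcal N$,
$$\langle\Psi'(v),\xi\rangle=\langle b(\Pi v),\xi\rangle+\langle b'(\Pi v)\Pi\xi,v\rangle.$$

For $G$-invariant $v$ near $v_*$ we have $\Psi(v)=\langle v,\omega_0\rangle^{p-1}\langle\tilde\eta,v\rangle$. By averaging, $\Psi'(v_*)=\tilde\eta+(p-1)\langle\tilde\eta,v_*\rangle\omega_0=-\eta$. ∎

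In each regime of Theorem 1 we shall construct a $C^1$ field $v_*\in X$ in the stated symmetry class, and a functional $W$ for which $D\ge0$ with $\mu=R(v_*)$. Lemma 4 then gives
$$K\le\inf_{\text{class}}R\le R(v_*)\le K,$$
which is the assertion.

## 3. Proof of Theorem 1 near $a=0$

Let $|a|>0$ be small. All constants are uniform for $p$ in a compact subset of $(1,\infty)$. Take $E$ to be the constant fields and $\omega_0=e$ a unit vector. Fix $r>\max(d,2,p')$.

**Step 1: the profile.** By the direct method, $R$ has a minimizer $v_*$ among the $G$-invariant fields in $X\cap W^{1,p}$. Testing with $v_e$ gives $\mu:=R(v_*)\le C|a|^p$. By Poincaré's inequality $v_*$ has nonzero mean, and we may normalize so that
$$\Pi v_*=e,\qquad \|Z\|_p\le C|a|,\qquad\text{where } Z=Lv_*.$$
By averaging,
$$\langle|Lv_*|^{p-2}Lv_*,L\phi\rangle=\mu\langle|v_*|^{p-2}v_*,\phi\rangle\qquad\text{for all }\phi\in X. \tag{6}$$

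**Step 2: regularity.** Suppose that $\|Z\|_q\le C|a|$ for some $q\ge p$. Poincaré's inequality gives $\|v_*-v_e\|_{1,q}\le C|a|$. Hence $\|Z_2\|_{1,q}\le C|a|$ by (4).

Put $F=|Z|^{p-2}Z_1$. Taking $\phi=Mf$ in (6) yields
$$\operatorname{div}F=A_0^*(|Z|^{p-2}Z)-\mu M^*(|v_*|^{p-2}v_*)+\text{const}.$$
By (A), $\|F\|_{1,q/(p-1)}\le C|a|^{p-1}$.

Now $|Z|\le C(|Z_2|+|F|^{1/(p-1)})$, so Sobolev's inequality lowers $1/q$ by a fixed amount. After finitely many steps, these estimates hold for every finite $q$. In particular,
$$v_*=e+O(|a|)\ \text{uniformly},\qquad |a|/2\le|Z_2|\le|Z|\le C|a|.$$

The map $(Z_1,Z_2)\mapsto(|Z|^{p-2}Z_1,Z_2)$ is a diffeomorphism of $\{Z_2\ne0\}$. Applying this to $Z/|a|$ gives $\|Z\|_{1,r}\le C|a|$. Repeating the argument with one more derivative gives $\|Z\|_{2,r}\le C|a|$. In particular, $v_*$ is a $C^1$ poloidal field.

Apply Lemma 5 to the first two terms of $D'_{v_*}$, with $\delta=C|a|^{p-1}$, and set $W=\Psi$. Then $D(v_*,0)=0$ and $D'_{v_*}=0$ on $\mathcal X$.

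**Step 3: positivity.** Let $(v,\xi)\in\mathcal X$ be smooth and put $N=\|L(v,\xi)\|_p$. By (5),
$$D(v,\xi)\ge N^p-C(|a|\|v\|_p)^p-C(|a|\|v\|_p)^{p-1}N.$$
So we may assume that $v\neq0$ and $N\le C|a|\|v\|_p$. Then $\|v-\Pi v\|_p\le C|a|\|v\|_p$. After scaling and rotating, $\Pi v=e$ and $v\in\mathcal N$.

Put $h=v-v_*$ and $Y=L(h,\xi)$. Then $\int h=0$ and $\|Y\|_p\le C|a|$. The function $\varphi(x)=(1+x)^{p-2}x^2$ is convex and doubling on $[0,\infty)$. Let $I=\int\varphi(|Y|/|a|)$.

The standard estimate $\mathcal B(z,y)\asymp(|z|+|y|)^{p-2}|y|^2$ gives
$$\int\mathcal B(Z,Y)\ge c|a|^pI,$$
$$\mu\int\mathcal B(v_*,h)\le C|a|^p\int\varphi(|h|)\le C|a|^{p+1}\int\varphi(|h|/|a|)\le C|a|^{p+1}I.$$
The last step is Jensen's inequality applied to $|h(\sigma)|\le C\int|\sigma-\sigma'|^{1-d}|\nabla h(\sigma')|\,d\sigma'$.

Finally, let $q=\min(p,2)$. By (5) and Poincaré's inequality,
$$|\langle W'(v)-W'(v_*),\xi\rangle|\le C|a|^{p-1}\|Y\|_q^2\le C|a|^{p+1}I.$$
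For $p<2$ the last step uses Hölder's inequality and $\|Y\|_p\le C|a|$.

Thus (3) gives $D(v,\xi)\ge(c-C|a|)|a|^pI\ge0$ for small $|a|$. ∎

## 4. An identity at $p=2$

Define
$$m(v)=\int v,\qquad z(v)=n\int(v\cdot\sigma)\sigma,\qquad \ell(v)=n\,m(v)+(a-n)z(v).$$
Multiplying the constraint by $n\sigma$ and integrating gives
$$z(\xi)=\ell(v)\qquad\text{on }\mathcal X. \tag{7}$$

The space $V=\{e+(e'\cdot\sigma)\sigma:e,e'\in\mathbb R^n\}$ is $\Delta$-invariant. The projection of $v$ onto $V$ is
$$v^V=m+d^{-1}(n\sigma\otimes\sigma-I)(z-m).$$
Its second term is a spherical harmonic of degree two, with eigenvalue $2n$ and squared norm $|z-m|^2/d$. Therefore
$$nd\,\|v^V\|_2^2=(d+\beta^2)|z|^2+2\beta z\cdot\ell+|\ell|^2,\qquad nd\,\|\nabla v^V\|_2^2=2|az-\ell|^2.$$

Put $v^\perp=v-v^V$ and
$$\Phi(v)=a\|v\|_2^2+\frac{(\lambda\beta+2a)|z(v)|^2-\beta|\ell(v)|^2}{nd},$$
$$Q(v,\xi)=\|L(v,\xi)\|_2^2-\Lambda\|v\|_2^2+\langle\Phi'(v),\xi\rangle.$$
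Expanding and using (7), we obtain on $\mathcal X$
$$\begin{aligned}Q(v,\xi)={}&\|\xi^\perp\|_2^2+\big(\|\nabla v^\perp\|_2^2-\lambda\|v^\perp\|_2^2\big)\\&+\frac{|\ell(\xi)|^2+(d+\beta^2+2-\lambda)|z(\xi)|^2+\big(2a^2-\lambda(d+\beta^2)\big)|z(v)|^2}{nd}.\end{aligned} \tag{8}$$

**Lemma 6.** *We have $Q\ge0$ on $\mathcal X\cap(W^{1,2}\times L^2)$. For $a\in I_P\cup I_T$ its kernel is $E\times\{0\}$, where*
$$E=\{v_e:e\in\mathbb R^n\}\ \text{ if }a\in I_P,\qquad E=\{A\sigma:A^T=-A\}\ \text{ if }a\in I_T.$$

*Proof.* The field $v^\perp$ has mean zero, so $\|\nabla v^\perp\|_2^2\ge d\|v^\perp\|_2^2$. By the definition of $\lambda$, every term of (8) is nonnegative. If $Q=0$, then $\xi=0$ and $\ell(v)=0$.

For $a\in I_P$ we also get $v^\perp=0$, which leaves exactly the fields $v_e$.

For $a\in I_T$ we get $z(v)=0$ and $v=A\sigma$ for some matrix $A$. The constraints then read $\operatorname{tr}A=0$ and $(a+1)\sigma\cdot A\sigma=0$, so $A$ is skew. ∎

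Lemmas 4 and 6 recover (2) and prove Theorem 1 for $p=2$. Lemma 6 also shows that the functional
$$Q'_v(h,\xi):=2\langle Lv,L(h,\xi)\rangle-2\Lambda\langle v,h\rangle+\langle\Phi'(v),\xi\rangle$$
vanishes on $\mathcal X$ whenever $v\in E$.

## 5. Proof of Theorem 1 near $p=2$

Fix $a_0\in I_P\cup I_T$ with $a_0\ne0$. Let $(p,a)$ be near $(2,a_0)$, with $\varepsilon=p-2\ne0$. Constants are uniform in this neighbourhood. Take $E$ from Lemma 6; it depends smoothly on $a$.

Let $\omega_0\in E$ be the $L^2$-normalization of

- $v_e$, if $a\in I_P$;
- $J_2\sigma$, if $a\in I_T$ and $\varepsilon>0$;
- $J_{2\lfloor n/2\rfloor}\sigma$, if $a\in I_T$ and $\varepsilon<0$.

By (A) and (B), its stabilizer $G$ fixes only the multiples of $\omega_0$ in $E$.

Fix $s\in(\frac{2d}{d+1},2)$, and assume $s<p<s'$. The embedding $W^{1,s}\subset L^{s'}$ is compact, and for some $\alpha<1$,
$$\|v\|_{s'}\le C\|v\|_{1,s}^\alpha\|v\|_2^{1-\alpha}. \tag{9}$$
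Fix $r>\max(d,s')$ with $2/s'+1/r\le1$, and put $\kappa=1/(2r)$.

Write $|z|^p=|z|^2+\varepsilon\rho_\varepsilon(z)$. Away from $0$, $\rho_\varepsilon$ converges smoothly to $\rho_0=|z|^2\log|z|$. For $|\varepsilon|\le\kappa/2$,
$$|\rho_\varepsilon''(z)|\le C(|z|^{-\kappa}+|z|^\kappa),\qquad\int_0^1|\rho_\varepsilon''(z+ty)|\,dt\le C(|z|^{-\kappa}+|z|^\kappa+|y|^\kappa). \tag{10}$$
The second bound uses $\sup_{b\ge0}\int_0^1|1-tb|^{-\kappa}dt<\infty$.

For $0\ne\omega\in E$, the field $L\omega$ vanishes nowhere. Consequently, for $v$ in a small $C^1$-neighbourhood of the unit sphere of $E$,
$$|Lv|\ge c,\qquad \big\||v|^{-\kappa}\big\|_r^r=\int|v|^{-1/2}\le C. \tag{11}$$
Indeed, near each point either $|v|$ or a coordinate derivative of one component of $v$ is bounded away from zero, and compactness makes this uniform.

### Step 1: the profile

*There is a $G$-invariant $v_*=\omega_0+h_*\in X$ satisfying (6), with $h_*\perp E$ and*
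$$\|h_*\|_{3,r}+|\mu-\Lambda|\le C|\varepsilon|. \tag{12}$$

Let $\mathcal K$ be a small closed $W^{3,r}$-ball about $0$ in the $G$-invariant part of $X\cap E^\perp$. For $h\in\mathcal K$ put $v=\omega_0+h$, and consider the equation
$$Q'_{\tilde h}(\phi,0)=-\varepsilon\langle\rho_\varepsilon'(Lv),L\phi\rangle+\langle2(\mu-\Lambda)v+\varepsilon\mu\rho_\varepsilon'(v),\phi\rangle\qquad(\phi\in X). \tag{13}$$
Choose $\mu=\mu(h)=\Lambda+O(\varepsilon)$ so that the right side vanishes at $\phi=\omega_0$.

By Lemma 6 and Rellich's theorem, $Q(\cdot,0)$ is $W^{1,2}$-coercive on $X\cap E^\perp$. Lax–Milgram and averaging give a unique $G$-invariant solution $\tilde h\in X\cap E^\perp$.

By (10) and (11), $\rho_\varepsilon'(Lv)$ is bounded in $W^{2,r}$ and $\rho_\varepsilon'(v)$ is bounded in $W^{1,r}$. Moreover, (13) is elliptic:

- For $a\in I_T$, (B) and averaging show that it holds for unconstrained $\phi$. The operator is $2(-\Delta-d)$.
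- For $a\in I_P$, write $\tilde h=Mf$ and test with $M\tilde f$. By (4), the operator acting on $f$ is $-2\Delta$ plus lower-order terms.

Hence $\|\tilde h\|_{3,r}\le C|\varepsilon|$, and $h\mapsto\tilde h$ maps $\mathcal K$ into itself for small $\varepsilon$.

The set $\mathcal K$ is convex and compact in $C^1$. The map is continuous from $C^1$ to $W^{1,2}$, and these two topologies agree on $\mathcal K$. Schauder's theorem gives a fixed point $h_*$, for which (13) is (6). Testing (6) with $v_*$ gives $\mu=R(v_*)$. By (A) and (B), $v_*$ lies in the required symmetry class.

### Step 2: the calibration

Let $W_0(v)=\|v\|_2^\varepsilon\Phi(v)$. Apply Lemma 5 to $D'_{v_*}-Q'_{\omega_0}$, with $D$ formed using $W_0$. By (10)–(12), we may take $\delta=C|\varepsilon|$.

From now on let $W=W_0+\Psi$. Then
$$D(v_*,0)=0,\qquad D'_{v_*}=0\ \text{ on }\mathcal X. \tag{14}$$

Put $U=W'-\Phi'$. By (5) and the formula for $W_0$,
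$$|\langle U(v),\xi\rangle|\le C|\varepsilon|\big(\|v\|_{s'}\|\xi\|_s+\|v\|_p^{p-1}\|\xi\|_p\big)\qquad\text{if }\|v\|_2=1. \tag{15}$$
Also, for $v,\tilde v$ in an $L^{s'}$-bounded subset of $\mathcal N$,
$$\|U(v)-U(\tilde v)\|_{s'}\le C|\varepsilon|\,\|v-\tilde v\|_{s'}. \tag{16}$$

### Step 3: selection of the rank

*There is a set $\Sigma$, meeting every $\Gamma$-orbit in the unit sphere of $E$, such that*
$$D(\omega+h_*,0)\ge c|\varepsilon|\,\|\omega-\omega_0\|_2^2\qquad(\omega\in\Sigma). \tag{17}$$

If $a\in I_P$ or $n\le3$, there is only one orbit, and we take $\Sigma=\{\omega_0\}$.

Otherwise $a>n/2$. Let $J^{(i)}$ generate the rotations of the $i$-th coordinate plane, for $1\le i\le\nu=\lfloor n/2\rfloor$. By the normal form of skew matrices, we may take
$$\Sigma=\Big\{\sqrt{n/2}\sum_i\sqrt{x_i}\,J^{(i)}\sigma:\ x_1\ge\dots\ge x_\nu\ge0,\ \sum_i x_i=1\Big\}.$$

For unit $\omega\in E$, neither $Q(\omega+h_*,0)$ nor $\|\omega+h_*\|_2$ depends on $\omega$. Hence
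$$D(\omega+h_*,0)=\varepsilon\big(H_\varepsilon(\omega)-H_\varepsilon(\omega_0)\big),\qquad H_\varepsilon(\omega)=\int\rho_\varepsilon(L(\omega+h_*))-\mu\int\rho_\varepsilon(\omega+h_*).$$
By (6), $\omega_0$ is a critical point of $H_\varepsilon$ on the unit sphere. By (10)–(12) and Vitali's theorem, as $(p,a)\to(2,a_0)$ the function $H_\varepsilon$ converges there in $C^2$ to
$$H_0(\omega)=\int\rho_0(L\omega)-\Lambda\int\rho_0(\omega).$$
Thus $H_\varepsilon-H_0$ has zero gradient at $\omega_0$ and Hessian $o(1)$. It therefore suffices to prove
$$\operatorname{sgn}(\varepsilon)\big(H_0(\omega)-H_0(\omega_0)\big)\ge c\|\omega-\omega_0\|_2^2\qquad\text{on }\Sigma. \tag{18}$$

We have $|L\omega|^2=\Lambda(1-\vartheta+\vartheta|\omega|^2)$, where $\vartheta=(a^2-1)/\Lambda\in(0,1)$. So $H_0=\frac\Lambda2\int\psi(|\omega|^2)+\text{const}$, with
$$\psi(y)=(1-\vartheta+\vartheta y)\log(1-\vartheta+\vartheta y)-y\log y,\qquad\psi''(y)\le-\frac{1-\vartheta}y.$$
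The function $|\omega|^2=\frac n2\sum x_i(\sigma_{2i-1}^2+\sigma_{2i}^2)$ is at most $n/2$, and depends linearly and injectively on $x$. Hence $H_0$ is a symmetric, strongly concave function of $x$ on the simplex.

Let $\bar x$ be the barycentre. Strong concavity and symmetry give
$$H_0(1,0,\dots,0)+c(1-|x|^2)\le H_0(x)\le H_0(\bar x)-c|x-\bar x|^2.$$
On $\Sigma$ we have $1-|x|^2\ge1-\sqrt{x_1}$ and $|x_i-1/\nu|\ge\nu^{-1/2}|\sqrt{x_i}-\nu^{-1/2}|$. These give (18) for $\varepsilon>0$ and $\varepsilon<0$ respectively.

### Step 4: positivity

We use the following compactness fact twice.

**(C)** Let $a_j\to a_0$ and $q_j\to2$. Suppose that $(v_j,\xi_j)\in\mathcal X$ is bounded in $W^{1,s}\times L^s$ and that $\|L(v_j,\xi_j)\|_{q_j}$ is bounded. Then a subsequence converges weakly to some $(v,\xi)\in\mathcal X\cap(W^{1,2}\times L^2)$, with
$$v_j\to v\text{ in }L^{s'},\qquad\langle\Phi'(v_j),\xi_j\rangle\to\langle\Phi'(v),\xi\rangle,\qquad\|L(v,\xi)\|_2\le\liminf\|L(v_j,\xi_j)\|_{q_j}.$$
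The first two statements follow from the compact embedding. For the last, use weak lower semicontinuity in $L^q$ and let $q\uparrow2$.

Suppose that $D(v_j,\xi_j)<0$ for smooth pairs in $\mathcal X$, along a sequence $(p_j,a_j)\to(2,a_0)$. We may assume that $\varepsilon_j$ has fixed sign. Necessarily $v_j\neq0$, so we normalize $\|v_j\|_2=1$.

Put $N_j=\|L(v_j,\xi_j)\|_{p_j}$. By (9) and (15),
$$N_j^{p_j}\le C(1+N_j)^{1+\alpha\max(1,\,p_j-1)},$$
so $N_j$ is bounded. By (C) and (15), a subsequential limit satisfies $Q\le0$. By Lemma 6 it lies in $E\times\{0\}$.

Rescale by factors tending to $1$, apply elements of $\Gamma$, and drop the index $j$. We may then write
$$v=\bar v+h,\qquad\bar v=\omega+h_*,\qquad\omega\in\Sigma,\qquad h\perp E,\qquad\|h\|_{s'}\to0.$$
Here $(h,\xi)\in\mathcal X$ and $v,\bar v,v_*\in\mathcal N$. Put
$$Y=L(h,\xi),\qquad\tau=\|h\|_{1,s}+\|\xi\|_s,\qquad\zeta=\|\omega-\omega_0\|_2,\qquad q=\min(p,2).$$
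We estimate the terms of (3) at the base point $\bar v$.

*Linear term.* By (14), $D'_{\bar v}=D'_{\bar v}-D'_{v_*}-Q'_{\omega-\omega_0}$ on $\mathcal X$. Hence (10)–(12) and (16) give
$$|D'_{\bar v}(h,\xi)|\le C|\varepsilon|\zeta\tau.$$

*Gradient remainder.* We claim that $\int\mathcal B(L\bar v,Y)\ge(1-o(1))\|Y\|_q^2$. For $p>2$ this follows from $\mathcal B(z,y)\ge\frac p2|z|^{p-2}|y|^2$ and (11). For $p<2$, Taylor's formula and Hölder's inequality give
$$\int\mathcal B(L\bar v,Y)\ge p(p-1)\|Y\|_p^2\int_0^1(1-t)\|L\bar v+tY\|_p^{p-2}\,dt,$$
and $\|L\bar v+tY\|_p$ is bounded.

*Remaining terms.* By (10), (11) and (16),
$$\int\mathcal B(\bar v,h)\le\|h\|_2^2+C|\varepsilon|\tau^2,\qquad\langle W'(v)-W'(\bar v),\xi\rangle\ge\langle\Phi'(h),\xi\rangle-C|\varepsilon|\tau^2.$$

Combine these estimates with (17) and the bound $c\zeta^2-C\zeta\tau\ge-C'\tau^2$. The result is
$$0>(1-o(1))\|Y\|_q^2-\mu\|h\|_2^2+\langle\Phi'(h),\xi\rangle-C|\varepsilon|\tau^2. \tag{19}$$

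Thus $\tau>0$. Divide (19) by $\tau^2$. It shows that $\|Y\|_q/\tau$ is bounded, so (C) applies to $(h,\xi)/\tau$. The limit satisfies $Q\le0$ and its first component is orthogonal to $E$. By Lemma 6 it is zero.

Hence $\|h\|_{s'}/\tau\to0$, and (19) then gives $\|Y\|_q/\tau\to0$. This contradicts $\tau\le C(\|Y\|_q+\|h\|_{s'})$.

So $D\ge0$ for $(p,a)$ near $(2,a_0)$. Together with Section 3, this proves Theorem 1. ∎

### Two consequences

Applying (3) at $v_*$ with $(h,\xi)=(-h_*,0)$ gives
$$K(p,a)=R(\omega_0)+O((p-2)^2).$$

In Leray's case $n=3$, $\gamma=0$, we have $a=3/p-1$ and $\beta=3-3/p$, and
$$K=a^p\,\frac{\int_0^1\big(1+\beta^2+(5-\beta^2)x^2\big)^{p/2}dx}{\int_0^1\big(\beta^2+(4-\beta^2)x^2\big)^{p/2}dx}+O((p-2)^2).$$
At $p=2$ this equals $25/68$, the reciprocal of the constant $68/25$ in [1].

For $n\ge4$ and $a\in I_T$, the left and right derivatives of $K(\cdot,a)$ at $p=2$ are $\max H_0$ and $\min H_0$. These differ by Step 3, so the sharp constant is not differentiable at $p=2$.

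## 6. Proof of Theorem 2

The notation in this section is local. On $\{u\ne0\}$ put
$$\hat u=\frac u{|u|},\qquad s=\hat u\cdot\sigma,\qquad B_{ij}=\frac{|x|\,\partial_ju_i}{|u|},\qquad m=pa-n,\qquad d\pi=|x|^m|u|^pdx.$$
Then $\operatorname{tr}B=0$. We must show $\int|B|^2d\pi\ge\Lambda_p\int d\pi$, and we may assume that the left side is finite.

Consider the three vector fields
$$p^{-1}|x|^m|u|^px,\qquad|x|^m|u|^{p-2}(u\cdot x)u,\qquad|x|^{m+2}|u|^{p-2}(u\cdot\nabla)u.$$
Since $\operatorname{div}u=0$, their divergences are $|x|^m|u|^pN_i$, where
$$\begin{aligned}N_1&=a+\hat u\cdot B\sigma,\\N_2&=1+ms^2+\sigma\cdot B\hat u+(p-2)s\,\hat u\cdot B\hat u,\\N_3&=\operatorname{tr}B^2+(p-2)\hat u\cdot B^2\hat u+(m+2)\sigma\cdot B\hat u.\end{aligned}$$

Each $\int N_i\,d\pi$ vanishes. Indeed, there is no boundary term at the origin because $a>0$. A cutoff $\chi(|u|/\delta)$ near the zeros of $u$ produces an error at most $C\int_{\delta\le|u|\le2\delta}(1+|B|^2)\,d\pi$, which tends to $0$.

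Put $c=\min(1,2/p)$, $\nu=cp\le2$ and $c_2=2+c(n-2)$. Choose an orthonormal frame with $\hat u=e_1$ and $\sigma=se_1+\tau e_2$, so that $s^2+\tau^2=1$. The block $B'=(B_{ij})_{i,j\ge2}$ has trace $-B_{11}$. Since $c\le1$,
$$|B'|^2+c\operatorname{tr}(B'^2)\ge(1+c)B_{11}^2/d.$$

Let $\mathfrak b(x,y)=x^2+\nu xy+y^2$, which is nonnegative. Completing the square gives
$$\begin{aligned}|B|^2+(2a+\nu)N_1+c_2N_2+cN_3\ge{}&\Lambda_p+\mathfrak b(B_{12}+a\tau,B_{21}+\tau)+\sum_{j\ge3}\mathfrak b(B_{1j},B_{j1})\\&+\kappa B_{11}^2+\Theta sB_{11}+\Omega s^2,\end{aligned}$$
where
$$\kappa=1+c(p-1)+\frac{1+c}d,\qquad\Theta=(2+\nu)(a+1)+(p-2)c_2,\qquad\Omega=a^2+\nu a+1+c_2m.$$
It remains to check that $\kappa\Omega\ge\Theta^2/4$.

For $p\le2$, put $x=a-d\in[\frac14,\frac{15}4]$. Then
$$\kappa\Omega-\frac{\Theta^2}4=\frac{p^2+4}4x(4-x)+\frac{2x(x+2p)}d-(2-p)^2\ge\frac{75}{64}-1>0.$$

For $p\ge2$, put $b=n+p-2$ and $x=a+1-b\in[0,4]$. Then
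$$\kappa\Omega-\frac{\Theta^2}4=\frac{p+2}{pd}\Big\{\frac bp\Big[(3p-2)\Big(b-\frac{4d}{p+2}\Big)-4\Big]+x\big(4b-(n-2)x\big)\Big\}\ge0,$$
because $b-\frac{4d}{p+2}\ge p-1$. Integrating against $d\pi$ proves the inequality.

For sharpness, take $u=|x|^{-a}\chi(T^{-1}\log|x|)^2J_k\sigma$ with $0\ne\chi\in C_0^\infty(\mathbb R)$. This field is admissible. As $T\to\infty$, the quotient tends to
$$a^2-1+k\int_S|J_k\sigma|^{p-2}\Big/\int_S|J_k\sigma|^p.$$
For $k=n$ this is $a^2+n-1$. For $k=2$, the variable $|J_2\sigma|^2$ has the $\mathrm{Beta}(1,\frac{n-2}2)$ distribution, so the ratio of integrals is $(p+n-2)/p$. The limit is then $a^2+1+2(n-2)/p$. ∎

## 7. Proof of Proposition 3

In this section, norms are $L^p$ norms on $\mathbb R\times S$. We use the one-dimensional Hardy inequality $\|g_t-ag\|\ge|a|\|g\|$.

With $m$ and $z$ as in Section 4, put
$$y=z-m=\int_S(n\sigma\otimes\sigma-I)(v-m).$$
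Poincaré's inequality gives $\|y\|+\|v-m\|\le C\|\nabla v\|$. By (7), $z_t-az=-ny$, so $\|z\|\le n\|y\|/|a|$. Hence
$$\|v\|\le\|v-m\|+\|y\|+\|z\|\le C(1+|a|^{-1})\|\nabla v\|.$$

With $q=\max(p,2)$ we conclude that
$$\|L(v,v_t)\|^q\ge\|v_t-av\|^q+\|\nabla v\|^q\ge\Big[|a|^q+\Big(\frac{|a|}{C(1+|a|)}\Big)^q\Big]\|v\|^q.\qquad∎$$

## References

1. O. Costin, V. Maz'ya, *Sharp Hardy–Leray inequality for axisymmetric divergence-free fields*, Calc. Var. Partial Differential Equations 32 (2008); arXiv:math/0703116.
2. N. Hamamoto, *Three-dimensional sharp Hardy–Leray inequality for solenoidal fields*, Nonlinear Anal. 191 (2020).
3. N. Hamamoto, *Sharp Hardy–Leray inequality for solenoidal fields*, arXiv:2305.12177.
4. N. Hamamoto, *Future works*, OCAMI research plan (2026), www.omu.ac.jp/orp/ocami/assets/2026hamamoto_ep.pdf.
5. V. Maz'ya, *Seventy five (thousand) unsolved problems in analysis and partial differential equations*, Integral Equations Operator Theory 90 (2018).
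6. S. Das, *Critical resonance and the radial branch in Maz'ya's weighted Hessian–gradient inequality*, arXiv:2611.09009.
7. Y. Shaimerdenov, N. Yessirkegenov, *Near-critical asymptotics and radial sharpness for a two-weight Hardy inequality*, arXiv:2611.02328.
8. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
9. F. Brito, M. Salvai, *Solenoidal unit vector fields with minimum energy*, Osaka J. Math. 41 (2004).
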